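\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Integrability and Chaos of the Internal Josephson Effect
in Spin-1 Dipolar Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine for which parameters the internal Josephson equations of a single mode spin-1 dipolar condensate are integrable, keeping both the linear and quadratic Zeeman energies $p$ and $q$. A second rational constant of motion exists if and only if $q=0$, or the interaction is axially symmetric, or $p$ and the longitudinal spin coupling both vanish. Outside these cases, when $|p|$ is smaller than the magnitude of that coupling, there is no second analytic constant of motion either. We then prove that chaotic orbits exist. For $p=0$ the proof has no small parameter: fluctuations along the spin mixing separatrix obey a P\"oschl--Teller equation, and a nonzero reflection amplitude produces Smale horseshoes. For $p\neq0$ we treat weak anisotropy. The motion that Yasunaga and Tsubota reported as chaotic at $q=0$ is quasiperiodic, but with their couplings the system is chaotic for every $0<|q|<20|c_{dd}^-|$.
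\end{abstract}

\maketitle

\section{INTRODUCTION}

A Josephson junction between two macroscopic quantum states has a single relative phase, and its motion is as regular as that of a pendulum \cite{Josephson}. Three coupled states have two relative phases. Whether their motion is regular depends on the existence of a conserved quantity other than the energy.

Both situations occur in atomic Bose--Einstein condensates (BECs). Smerzi {\it et al.} described the two-state junction in a double well \cite{Smerzi}. The Zeeman states of a spin-1 BEC form a three-state internal junction, which is integrable because collisions conserve the magnetization \cite{Romano,Zhang2005,Lamacraft}, and Chang {\it et al.} observed its oscillations \cite{Chang}. A transverse coupling breaks this conservation law. The resulting chaos has been found numerically \cite{Rautenberg,Evrard}.

The magnetic dipole--dipole interaction (MDDI) breaks the same law in a trap without axial symmetry. Yasunaga and Tsubota derived the Josephson equations for this case, identified several phase modes, and inferred chaos from stroboscopic sections \cite{YT}. Huang {\it et al.} later described the system as a biaxial magnet \cite{Huang}, and Zhang {\it et al.} showed that at zero field the spin moves regularly, with conserved length \cite{Zhang2015}. The quadratic Zeeman effect removes that conservation law too. To our knowledge, the integrable cases of the full problem have not been determined, and chaos has not been proved for it. The closest rigorous result is that of Sawicki and Ku\'s, who proved nonintegrability of one different three-level Hamiltonian and asked for a classification \cite{Sawicki}.

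Here we give the classification for all five parameters of the dipolar junction, and prove chaos in explicit parameter ranges. Section~\ref{sec:form} sets up the equations. The results are stated and proved in Sec.~\ref{sec:dyn}, and Sec.~\ref{sec:con} summarizes them and their limits.

\section{FORMULATION}\label{sec:form}

\subsection{Single mode Hamiltonian}

We set $\hbar=1$ and use the variables of Ref.~\cite{YT}. The spinor is $\xi_j=\sqrt{\rho_j}e^{i\theta_j}$ with $\sum_j\rho_j=1$, and $m=\rho_1-\rho_{-1}$, $\theta=\theta_1+\theta_{-1}-2\theta_0$, $\theta_m=\theta_1-\theta_{-1}$. With $S=\sqrt{(1-\rho_0)^2-m^2}$, the Hamiltonian is
\begin{align}
{\cal H}={}&c'\rho_0(1-\rho_0+S\cos\theta)+\frac{c''}{2}m^2+pm\nonumber\\
&+\delta\rho_0\{S\cos\theta_m+(1-\rho_0)\cos\theta\cos\theta_m\nonumber\\
&\qquad-m\sin\theta\sin\theta_m\}+q(1-\rho_0).\label{eq:H0}
\end{align}
The couplings $c'$ and $c''$ combine spin exchange with the axially symmetric part of the MDDI, and $\delta=c_{dd}^-$ is the remaining part. The two-pendulum Hamiltonian of Ref.~\cite{YT} is the case $q=0$, $p=E_Z$. Microwave dressing allows $q$ to be tuned independently of $p$ \cite{Gerbier}. We take all five parameters to be arbitrary real numbers.

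The spin ${\bf f}=\langle\xi|{\bf F}|\xi\rangle$ has $f_3=m$, and its transverse part $f_\pm=f_1\pm if_2$ is given by
\[
f_+=\sqrt{2\rho_0}\,e^{-i\theta_m/2}
\bigl(\sqrt{\rho_1}e^{-i\theta/2}+\sqrt{\rho_{-1}}e^{i\theta/2}\bigr).
\]
The $c'$ and $\delta$ terms of Eq.~(\ref{eq:H0}) equal $c'|f_+|^2/2$ and $\delta\Re f_+^2/2$. Hence
\begin{gather}
{\cal H}=\frac12\sum_{n=1}^3A_nf_n^2+pm+q(1-\rho_0),\label{eq:H}\\
A_1=c'+\delta,\quad A_2=c'-\delta,\quad A_3=c''.\nonumber
\end{gather}

\subsection{Josephson equations in Cartesian form}

Let $\psi_1=(\xi_{-1}-\xi_1)/\sqrt2$, $\psi_2=-i(\xi_1+\xi_{-1})/\sqrt2$ and $\psi_3=\xi_0$. Then ${\bf f}=2\Re\psi\times\Im\psi$, and $i\dot\psi=\partial{\cal H}/\partial\psi^*$ reads
\begin{equation}\label{eq:psi}
\dot\psi={\bf B}\times\psi+iq\psi_3{\bf e}_3,
\end{equation}
where ${\bf B}=(A_1f_1,A_2f_2,\Omega)$ and $\Omega(m)=p+A_3m$. The phase space is $\mathbb{CP}^2$, the unit vectors $\psi$ modulo a common phase. The tensor $N_{jk}=\Re(\psi_j^*\psi_k)$ satisfies $N{\bf f}=0$, and Eq.~(\ref{eq:psi}) gives
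\begin{equation}\label{eq:f}
\dot{\bf f}={\bf B}\times{\bf f}+2q(N_{23},-N_{13},0).
\end{equation}
We write $\Sigma_n$ for the sphere $\psi_n=0$. The sphere $\Sigma_3$ is always invariant.

A {\it second integral} is a constant of motion $G$ with $dG\wedge d{\cal H}\not\equiv0$. It is {\it rational} if it is a rational function of the $\psi_j^*\psi_k$. We call the system {\it chaotic} if it has a hyperbolic periodic orbit with a homoclinic orbit that is transverse within the energy surface. This property persists under small changes of the parameters. It implies a Smale horseshoe, positive topological entropy, and the absence of a global analytic second integral \cite{Moser,KH}.

\section{SPIN DYNAMICS}\label{sec:dyn}

Our first result is proved in Secs.~\ref{ss:int} and \ref{ss:small}.

\begin{theorem}\label{th1}
A rational second integral exists if and only if
\begin{equation}\label{eq:crit}
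q\,\delta\,(p^2+A_3^2)=0.
\end{equation}
If $q\delta\neq0$ and $|p|<|A_3|$, there is no real analytic second integral in any connected neighborhood of any point with $\rho_0=0$, $m=-p/A_3$.
\end{theorem}

For the second result, proved in Sec.~\ref{ss:chaos}, define
\begin{equation}\label{eq:U}
U_1=\frac{A_3(A_2-A_1)}{A_1^2},\qquad U_2=\frac{A_3(A_1-A_2)}{A_2^2},
\end{equation}
and let $\nu_k(\nu_k+1)=U_k$ with $\Re\nu_k\ge-1/2$.

\begin{theorem}\label{th2}
Let $p=0$ and $q\delta A_3\ne0$. The system is chaotic in each of the following cases.

(a) $qA_1>0$, $qA_2>0$ and $|q|<2\min(|A_1|,|A_2|)$.

(b) With $\{j,k\}=\{1,2\}$ ordered so that $qA_k<qA_j$, we have $qA_k<0$ and $|q|<2|A_k|$, $\nu_k$ is not an integer, and $q$ is not exceptional.

A value of $q$ is exceptional if $q=-2A_j$, or if $\kappa=[(q+2A_j)/(q+2A_k)]^{1/2}$ is positive and one of $\nu_k-\kappa$, $\nu_j-1/\kappa$ is a nonnegative integer.
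\end{theorem}

There are finitely many exceptional values, since $\kappa^2$ is strictly monotonic in $q$. When spin exchange dominates the MDDI, the three $A_n$ have the same sign. Then $U_k<0$ in case (b), so both conditions on $\nu_k$ hold automatically. If also $U_1,U_2\le2$, then $\nu_j\le1<1/\kappa$. In this regime we therefore have a complete answer: {\it for $p=0$ and $|q|<2\min(|A_1|,|A_2|)$, the system is chaotic if and only if $q\delta\neq0$.}

The couplings of Ref.~\cite{YT} are $(A_1,A_2,A_3)=(12,10,12)\delta$. They give $U_1=-1/6$ and $U_2=6/25$, and hence chaos for all $0<|q|<20|\delta|$.

The last result, proved in Sec.~\ref{ss:p}, allows any linear Zeeman energy.

\begin{theorem}\label{th3}
Fix $c''$, $p\neq0$, and $c',q$ with $0<|q|<2|c'|$. The system is chaotic for all sufficiently small $\delta\neq0$.
\end{theorem}

\subsection{Integrable oscillations}\label{ss:int}

For $\delta=0$, $m$ is conserved. It is independent of ${\cal H}$ unless $c'=q=0$, in which case $\rho_0$ is a second integral. For $q=0$ and $\delta\ne0$, Eq.~(\ref{eq:f}) shows that $|{\bf f}|^2$ is a second integral, as in Ref.~\cite{Zhang2015}.

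To find the third case, we obtain from Eqs.~(\ref{eq:psi}) and (\ref{eq:f})
\begin{align*}
d|{\bf f}|^2/dt&=4q(f_1N_{23}-f_2N_{13}),\\
d|\psi_1|^2/dt&=2(A_2f_2N_{13}-\Omega N_{12}),\\
d|\psi_2|^2/dt&=2(\Omega N_{12}-A_1f_1N_{23}).
\end{align*}
Thus the quantity
\begin{equation}\label{eq:K}
K=A_1A_2|{\bf f}|^2+2q\bigl(A_1|\psi_1|^2+A_2|\psi_2|^2\bigr)
\end{equation}
obeys
\begin{equation}
\dot K=-8q\delta\,(p+A_3m)N_{12}.
\end{equation}
It is conserved when $p=A_3=0$. If in addition $q\delta\neq0$, then ${\cal H}$ is constant on $\Sigma_3$ and $K$ is not. An irreducible polynomial relation between them would force ${\cal H}$ to be constant everywhere, so they are independent. This proves that Eq.~(\ref{eq:crit}) is sufficient.

The third case is the analog of Clebsch's integrable case for a rigid body in a fluid \cite{Clebsch}, where a converse was proved by Kozlov and Onishchenko \cite{Kozlov}. Integrals of this type are known from general Lie algebraic constructions \cite{Bolsinov}. The new content of Theorem~\ref{th1} is that the list is complete.

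In particular, the equations of Ref.~\cite{YT} are not chaotic. For the values used there, $p=q=0$ and $A_1=A_3$, the solution of Eq.~(\ref{eq:psi}) is
\[
\psi(t)=e^{(A_2-A_1)f_2t\,{\bf e}_2\times}\,e^{A_1t\,{\bf f}(0)\times}\,\psi(0),
\]
with $f_2$ constant. This motion has two frequencies, so its stroboscopic section need not be a single point.

\subsection{Small oscillations of the $|0\rangle$ component}\label{ss:small}

We now assume that Eq.~(\ref{eq:crit}) fails. Following the approach of Ziglin and of Morales-Ruiz and Ramis \cite{Ziglin,MR}, we show that a second integral would give an invariant of a linearized equation, and then exclude such invariants directly.

Near $\Sigma_3$, for $|m|<1$, we use coordinates $(m,\varphi,z)$ defined by
\[
\psi_3=z=x+iy,\quad
\begin{pmatrix}\psi_1\\ \psi_2\end{pmatrix}
=\sqrt{1-|z|^2}\,R_\varphi\begin{pmatrix}\alpha\\ i\beta\end{pmatrix}.
\]
Here $R_\varphi$ is the rotation by $\varphi$, $\alpha^2+\beta^2=1$ and $\alpha>|\beta|$. On $\Sigma_3$ we have $2\alpha\beta=m$ and $\alpha^2-\beta^2=s\equiv\sqrt{1-m^2}$. The equations have the form
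\begin{gather}
\dot m=O(|z|^2),\qquad\dot\varphi=\Omega(m)+O(|z|^2),\nonumber\\
\dot z=V(m,\varphi)z+O(|z|^3),\label{eq:near}
\end{gather}
where $V$ is a traceless real linear map, analytic in $m$ and entire in $\varphi$. At $m=0$ the linear part is the Mathieu system
\begin{equation}\label{eq:mathieu}
\dot x=(2c'-q-2\delta\cos2\varphi)y,\qquad\dot y=qx.
\end{equation}

For $m\neq0$, put $\zeta=e^{i\varphi}$. To first order $f_+=-2\zeta(\beta x+i\alpha y)$, so $f_\pm$ can replace $x,y$. The relation $N{\bf f}=0$ gives $2m(N_{13}+iN_{23})=-(f_++s\zeta^2f_-)$, and Eq.~(\ref{eq:f}) becomes
\[
\dot f_+=i\Bigl[\Omega f_+-m(c'f_++\delta f_-)+\frac qm(f_++s\zeta^2f_-)\Bigr].
\]
In terms of $g_\pm=e^{\mp i\varphi/2}f_\pm$,
\begin{align}
\dot g_+&=i[ag_++(b\zeta^{-1}+d\zeta)g_-],\nonumber\\
\dot g_-&=-i[ag_-+(b\zeta+d\zeta^{-1})g_+],\label{eq:g}
\end{align}
with
\[
a=\frac\Omega2-mc'+\frac qm,\qquad b=-m\delta,\qquad d=\frac{qs}m.
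\]
Both $b$ and $d$ are nonzero.

\subsubsection{Absence of rational integrals}

Choose $m_1\in(0,1)$ at which $\Omega\neq0$ and $b^2\neq d^2$. Since $\partial_m{\cal H}=\Omega$ on $\Sigma_3$, we can replace $m$ by the energy $h$ measured from the circle $m=m_1$, $z=0$. Each $\psi_j^*\psi_k$ is a power series in $h,x,y$ whose coefficients are trigonometric polynomials in $\varphi$.

Suppose that $G$ is a rational second integral, and expand it as a Laurent series in $h$. By independence some coefficient is nonconstant, and the first such coefficient is conserved on $h=0$. Expand it in turn into rational functions homogeneous in $(x,y)$. The first nonconstant term is conserved by the linearized flow at $m_1$. It depends on $(x,y)$, because $\Omega\ne0$. Its zeros and poles therefore form a finite, nonempty, invariant set of complex lines.

The line $g_+=0$ is not invariant. Thus Eq.~(\ref{eq:g}) has a solution for which $v=g_-/g_+$ is algebraic in $\zeta$. This ratio satisfies
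\begin{equation}\label{eq:ric}
\Omega\zeta\,\partial_\zeta v+2av+b\zeta+d\zeta^{-1}+(b\zeta^{-1}+d\zeta)v^2=0.
\end{equation}
The functions $g_\pm$ are entire in $\varphi$, so $v$ is single valued in $\varphi$. It is therefore a rational function of $e^{i\varphi/M}$ for some positive integer $M$. Balancing powers in Eq.~(\ref{eq:ric}) gives
\begin{align*}
v&=v_\infty-(a/d)\zeta^{-1}+o(\zeta^{-1}),&v_\infty^2&=-b/d,\\
v&=v_0-(a/b)\zeta+o(\zeta),&v_0^2&=-d/b,
\end{align*}
as $\zeta\to\infty$ and $\zeta\to0$, respectively. Hence
\[
-i\Omega\,\partial_\varphi\ln g_+=a+(b\zeta^{-1}+d\zeta)v
\]
equals $dv_\infty\zeta+o(1)$ at one end and $bv_0\zeta^{-1}+o(1)$ at the other.

Neither expansion has a constant term. The argument principle, applied in a vertical strip of width $2\pi M$ in the $\varphi$ plane, shows that $g_+$ has no zeros. Then $v$ has no poles and is bounded at both ends, so it is constant. This gives $v_0=v_\infty$ and $b^2=d^2$, contrary to the choice of $m_1$.

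\subsubsection{Absence of analytic integrals}

Let $|p|<|A_3|$ and $m_0=-p/A_3$. Suppose that $G$ is an analytic second integral near a point $(m_0,\varphi_0,0)$. Its restriction to $\Sigma_3$ is a function $G_0(m)$, because $\Omega\neq0$ for $m\ne m_0$. The sum and product of $G_0(m)$ and $G_0(2m_0-m)$ are even in $m-m_0$. Since ${\cal H}={\rm const}+A_3(m-m_0)^2/2$ on $\Sigma_3$, they are analytic functions $\sigma_1({\cal H})$ and $\sigma_2({\cal H})$.

The integral $G^2-\sigma_1({\cal H})G+\sigma_2({\cal H})$ vanishes on $\Sigma_3$, and by independence it is not identically zero. Its lowest homogeneous part $P(m,\varphi;x,y)$ has positive degree. By Eq.~(\ref{eq:near}),
\begin{equation}\label{eq:P}
\Omega(m)\,\partial_\varphi P+(Vz)\cdot\nabla_zP=0.
\end{equation}
Dividing by a power of $m-m_0$, we may assume that $P_0=P|_{m=m_0}$ is not identically zero. If $m_0\neq0$, we use the variables $g_\pm$ and Eq.~(\ref{eq:g}), which is also traceless.

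First we show that $P_0$ is entire in $\varphi$. On a small complex circle $|m-m_0|=\epsilon$, Eq.~(\ref{eq:P}) is a regular linear differential equation for the coefficients of $P$, so they extend to all complex $\varphi$. Cauchy's integral over this circle then extends $P$ holomorphically to $\{|m-m_0|<\epsilon\}\times\mathbb C$.

At $m=m_0$, Eq.~(\ref{eq:P}) says that $P_0$ is invariant under the linear flow with $\varphi$ frozen. That flow is generated by the quadratic form
\[
Q=(2c'-q-2\delta\cos2\varphi)y^2-qx^2
\]
if $m_0=0$, and otherwise by
\[
Q=2ag_+g_-+(b\zeta+d\zeta^{-1})g_+^2+(b\zeta^{-1}+d\zeta)g_-^2.
\]
In both cases $\det Q$ is a nonconstant affine function of $\cos2\varphi$, so it has a complex zero $\varphi_*$. Where $\det Q\ne0$, the homogeneous invariants of the frozen flow are multiples of powers of $Q$. Hence $P_0=C(\varphi)Q^n$, with $n\geq1$ and $C\not\equiv0$ meromorphic.

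A binary form $P=\sum_r\binom{2n}{r}u_rx^{2n-r}y^r$ has the $SL(2)$ invariant $I(P)=\sum_r(-1)^r\binom{2n}{r}u_ru_{2n-r}$. As the flow is traceless, $I(P)$ is independent of $\varphi$ for $m\neq m_0$, and by continuity also at $m_0$. Moreover, $I(Q^n)$ is a nonzero multiple of $(\det Q)^n$, as one sees from $Q=xy$. Thus $C^2(\det Q)^n$ is a nonzero constant, and $C$ has a pole at $\varphi_*$. Since $P_0$ is entire, the whole form $Q$ must vanish at $\varphi_*$.

This is impossible for $m_0=0$, because $q\neq0$. For $m_0\neq0$ it requires $a=0$ and $d=\pm b$ at $m_0$. A shift of $\varphi$ by $\pi/2$, with constant phase changes of $g_\pm$, reverses the sign of $d$, so take $d=b$. Then $Q=2b\cos\varphi\,(g_+^2+g_-^2)$, and the constancy of $I$ makes $P_0$ a constant multiple of $(g_+^2+g_-^2)^n$. Differentiating Eq.~(\ref{eq:P}) in $m$ at $m=m_0$, $\varphi=\pi/2$, gives
\[
2i(\partial_ma)(g_+^2-g_-^2)-4\,\partial_m(d-b)\,g_+g_-=0.
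\]
However, $\partial_mb/b=1/m$ and $\partial_md/d=-1/(ms^2)$, so $\partial_m(d-b)\ne0$. This contradiction completes the proof of Theorem~\ref{th1}.

\subsection{Chaotic oscillations for $p=0$}\label{ss:chaos}

We obtain chaos from linear scattering along a separatrix. For a saddle-center equilibrium this mechanism is due to Lerman \cite{Lerman}, and its scattering form to Grotta Ragazzo and Yagasaki \cite{Ragazzo,Yagasaki}. We also need it for a saddle with real exponents and for a circle of equilibria. We therefore give one proof for all three, using the idea of the scattering map \cite{DLS}.

\subsubsection{Linearization along the separatrix}

For $p=0$, Eq.~(\ref{eq:psi}) is
\begin{equation}\label{eq:comp}
\dot\psi_l=\sum_{n\neq l}2A_{ln}\Im(\psi_n^*\psi_l)\psi_n-iq_l\psi_l,
\end{equation}
where $A_{12}=A_{21}=A_3$ and cyclically, and $(q_1,q_2,q_3)=(0,0,-q)$ up to a common constant. Each sign change $\psi_n\to-\psi_n$ is a symmetry, and all three spheres $\Sigma_n$ are invariant.

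Let $(l,j,k)$ be a permutation of $(1,2,3)$, and choose the constant so that $q_l=0$. If $0<-q_j/2A_k<1$, substitution verifies the solution
\begin{gather}
\psi_l=\cos\gamma+i\sin\gamma\tanh\lambda t,\nonumber\\
\psi_j=i\sin\gamma\sech\lambda t,\qquad\psi_k=0,\label{eq:loop}
\end{gather}
where $\cos^2\gamma=-q_j/2A_k$ and $\lambda=-A_k\sin2\gamma>0$. This is the usual spin mixing separatrix \cite{Zhang2005}. We call it $\Gamma$. It is homoclinic to the equilibrium $e={\bf e}_l$.

Put $\psi_k=x+iy$ and $T=\tanh\lambda t$. The linearization of Eq.~(\ref{eq:comp}) in $\psi_k$ is
\begin{equation}\label{eq:nve}
\dot x=-gTx+Dy,\qquad\dot y=gTy-Wx,
\end{equation}
where $g=A_j\sin2\gamma$, $D=2A_j\cos^2\gamma+q_k$, and
\[
W=2\sin^2\gamma\,[A_jT^2+A_l(1-T^2)]+q_k.
\]
Eliminating $y$ gives $\ddot x+[g\lambda(1-T^2)-g^2T^2+DW]x=0$. This is the P\"oschl--Teller equation
\begin{equation}\label{eq:PT}
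\ddot x+(\omega^2+U\lambda^2\sech^2\lambda t)\,x=0,
\end{equation}
with $\omega^2=q_k(q_k+2A_j)$ and
\[
U=\frac{A_j(A_l-A_k)-(q_k/q_j)A_k(A_l-A_j)}{A_k^2}.
\]

For case (a) of Theorem~\ref{th2} we take $j=3$, so that $q_j=-q$ and $q_k=0$. Then $\omega=0$, $D=qA_3/A_k$ and $U=U_k$. Since $U_1U_2<0$, we can choose $k$ with $U_k<0$, so that $\nu_k$ is not an integer.

For case (b) we take $l=3$, so that $q_j=q_k=q$. Then $\omega^2=q(q+2A_j)$, $\lambda^2=-q(q+2A_k)$, $D=q(1-A_j/A_k)$, and again $U=U_k$.

In both cases $D\neq0$, so $(x,\dot x)$ can replace $(x,y)$. At either end of $\Gamma$, the quadratic part of ${\cal H}$ on the sphere $\Sigma_j$ at $e$ is
\begin{equation}\label{eq:quad}
2A_j[\Im(\psi_l^*\psi_k)]^2+q_k|\psi_k|^2=(\dot x^2+\omega^2x^2)/D.
\end{equation}

\subsubsection{Reflection amplitude}

Set $\tau=\lambda t$, $\nu=\nu_k$ and $\kappa^2=-\omega^2/\lambda^2$. Either $\kappa$ is imaginary or $0\le\kappa<1$. Each solution of Eq.~(\ref{eq:PT}) has unique free asymptotes $x_\pm$, which solve $x''=\kappa^2x$ and satisfy $x-x_\pm=o(e^{-|\tau|\Re\kappa})$ as $\tau\to\pm\infty$. They define two quadratic forms on the solution space,
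\[
{\cal E}_\pm[x]=x_\pm'^2-\kappa^2x_\pm^2.
\]
By Eq.~(\ref{eq:quad}), these are proportional to the outgoing and incoming energies of the fluctuation.

Consider the hypergeometric solution
\[
x=e^{\kappa\tau}F\Bigl(-\nu,\nu+1;1+\kappa;\frac{1+\tanh\tau}2\Bigr).
\]
It has $x_-=e^{\kappa\tau}$. Gauss's connection formula \cite{DLMF} gives $x_+={\sf a}e^{\kappa\tau}+{\sf b}e^{-\kappa\tau}$, with
\begin{equation}\label{eq:ab}
{\sf a}=\frac{\Gamma(1+\kappa)\Gamma(\kappa)}{\Gamma(\kappa-\nu)\Gamma(\kappa+\nu+1)},
\qquad{\sf b}=\frac{\sin\pi\nu}{\sin\pi\kappa}.
\end{equation}
For this solution ${\cal E}_-=0$ and ${\cal E}_+=-4\kappa^2{\sf ab}$. At $\kappa=0$ the latter has the limit $(2\sin\pi\nu/\pi)^2$.

Under our hypotheses this ${\cal E}_+$ is nonzero. Indeed $\sin\pi\nu\ne0$. For imaginary $\kappa$ the Wronskian gives $|{\sf a}|^2=1+|{\sf b}|^2$. For $\kappa>0$, ${\sf a}$ vanishes only if $\nu-\kappa$ is a nonnegative integer. Consequently ${\cal E}_+\neq\pm{\cal E}_-$ as quadratic forms.

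Write a real solution as $u_1x_{\rm even}+u_2x_{\rm odd}$. By parity,
\[
{\cal E}_\pm=E_{11}u_1^2\pm2E_{12}u_1u_2+E_{22}u_2^2.
\]
We have shown that $E_{12}\neq0$ and that $E_{11}$, $E_{22}$ do not both vanish. At one of the points $(u_1,u_2)=(1,0)$ and $(0,1)$ we therefore have
\begin{equation}\label{eq:cross}
{\cal E}_+={\cal E}_-\neq0,\qquad d{\cal E}_+\wedge d{\cal E}_-\neq0.
\end{equation}

\subsubsection{Hyperbolic periodic orbits}

With $\Psi=(\psi_l,\psi_k)$ and $w=\psi_j$, Eq.~(\ref{eq:comp}) has the exact polynomial form
\begin{equation}\label{eq:skew}
\dot\Psi=X(\Psi)+Y(\Psi,w),\qquad\dot w=L(\Psi)w,
\end{equation}
where $Y$ is quadratic in $w$ and $L$ is real linear. Let $Z_\epsilon$ be the component through $e$ of $\{|{\cal H}-{\cal H}(e)|\le\epsilon\}$ in $\Sigma_j$. It is compact and invariant. There are three possibilities for $Z_0$.

(i) In case (a), $Z_0$ is the circle of equilibria $\rho_0=m=0$. Its exponents in the $w$ direction are real and nonzero by Eq.~(\ref{eq:mathieu}). On it $DX$ is nilpotent.

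(ii) In case (b) with $\omega^2>0$, $Z_0=\{e\}$. The $w$ exponents are $\pm\lambda$, and those of $DX$ are $0,0,\pm i\omega$.

(iii) In case (b) with $\omega^2<0$, the $w$ exponents at $e$ are $\pm\lambda$, and those of $DX$ are $0,0,\pm\kappa\lambda$. The set $Z_0$ is a figure eight, whose loops are given by Eq.~(\ref{eq:loop}) with $j$ and $k$ exchanged. Along them the $w$ equation is Eq.~(\ref{eq:PT}) with $(\nu,\kappa)$ replaced by $(\nu_j,1/\kappa)$. A solution decaying at both ends exists only if the corresponding ${\sf a}$ vanishes, which we have excluded. The solutions decaying at $+\infty$ and at $-\infty$ thus give a continuous hyperbolic splitting over $Z_0$.

Let $\Lambda_0$ be the smallest positive $w$ exponent at an equilibrium of $Z_0$. In all three cases we can fix
\[
\lambda\Re\kappa<\mu<\eta<\Lambda<\Lambda_0.
\]
Orbits in $Z_0$ spend a bounded time outside any neighborhood of the equilibria. Along them, therefore, the linearized flow of $X$ is bounded by $Ce^{\mu|t|}$, and $\dot w=Lw$ has an exponential dichotomy with rate $\Lambda$. The inequalities between the rates are strict, so the same bounds hold on $Z_\epsilon$ for small $\epsilon$, by continuity of a fixed long-time map and the cone criterion \cite{KH}.

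For $E\neq{\cal H}(e)$ close to ${\cal H}(e)$, a nonempty level ${\cal H}=E$ of $Z_\epsilon$ thus consists of hyperbolic periodic orbits. There is either one such orbit, or two exchanged by $\psi_k\to-\psi_k$.

\subsubsection{Transverse homoclinic orbits}

We next parametrize the unstable manifolds of these orbits. Let $\Psi_r(t)$ be the orbit in $\Sigma_j$ through a point $r$ near $e$, with the initial phase of $\psi_l$ chosen as in $\Gamma(-\infty)$. Put $\Psi=\Psi_r+\chi$ and $\|u\|_\sigma=\sup_{t\le0}e^{-\sigma t}|u(t)|$. Variation of constants and the bounds above give two facts, uniformly in $r$.

First, for $\sigma>\mu$, the equation $\dot\chi=DX(\Psi_r)\chi+u$ has a unique solution of finite norm, and $\|\chi\|_\sigma\le C\|u\|_\sigma$. Second, prescribe the unstable coordinate $w_0$ of $w(0)$ in the eigenbasis at $e$. Then for $0<\sigma<\Lambda$, the equation $\dot w=L(\Psi_r)w+u$ has a unique solution of finite norm, and $\|w\|_\sigma\le C(|w_0|+\|u\|_\sigma)$.

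The remaining terms of Eq.~(\ref{eq:skew}) are $O(|\chi|^2+|w|^2)$ in the first equation and $O(|\chi||w|)$ in the second. For small $w_0$, the contraction principle in the norm $\|\chi\|_{2\eta}+\|w\|_\eta$ gives a unique small solution $(\chi_r,w_r)$. It has energy ${\cal H}(r)$ and lies in the unstable manifold of the orbit through $r$. We fix $w_0$ so that for $r=e$ it is a time translate of $\Gamma$.

To find the dependence on $r$, use $|\Psi_r-\Psi_{r'}|\le C|r-r'|e^{-\mu t}$ for $t\le0$. Subtract the equations for $r$ and $r'$, and apply the two linear estimates with the exponents $2\eta-\mu>\mu$ and $\eta-\mu>0$. The terms containing differences of $\chi$ or $w$ carry a factor $O(w_0)$ and can be absorbed. Hence
\begin{equation}\label{eq:lip}
\|\chi_r-\chi_{r'}\|_{2\eta-\mu}+\|w_r-w_{r'}\|_{\eta-\mu}\le C|r-r'|.
\end{equation}
By the Arzel\`a--Ascoli theorem, difference quotients in a given direction have subsequences that converge locally uniformly in $t$. Each limit solves the differentiated equations and is finite in the norms of Eq.~(\ref{eq:lip}). The same linear estimates show that this solution is unique. The derivative therefore exists, and the same compactness argument shows that it is continuous in $r$.

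We undo the time translation, shifting $r$ along its orbit accordingly. Take a cross section to $\Gamma$ at $t=0$, with coordinates $({\cal H},\psi_k)$. Let $h_-(r)$ be the value of $\psi_k$ where the solution just constructed meets this section. The map $h_-$ is $C^1$, and $h_-(e)=0$.

At $r=e$, the derivative of $\psi_k(t)$ with respect to $r$ solves Eq.~(\ref{eq:nve}). By Eq.~(\ref{eq:lip}), it differs from the corresponding linear motion about $e$ by $O(e^{(2\eta-\mu)t})=o(e^{\lambda t\Re\kappa})$ as $t\to-\infty$. That linear motion is thus its free asymptote. So $Dh_-(e)$ maps the asymptote $x_-$ to the value of the solution at $t=0$, and is invertible. The same construction for $t\to+\infty$ gives a map $h_+$ for the stable manifolds.

Define $H_\pm={\cal H}\circ h_\pm^{-1}-{\cal H}(e)$. In the section at energy ${\cal H}(e)+E$, the curve $H_-=E$ lies in the unstable manifolds of the periodic orbits, and $H_+=E$ lies in their stable manifolds. By Eq.~(\ref{eq:quad}),
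\[
\epsilon^{-2}H_\pm(\epsilon\psi_k)\longrightarrow(\lambda^2/D)\,{\cal E}_\pm
\quad(\epsilon\to0)
\]
in $C^1$ on compact sets. Equation~(\ref{eq:cross}) and the inverse function theorem now show that the two curves cross transversally, for all small $E$ of one sign.

If the two periodic orbits so connected coincide, this is a transverse homoclinic orbit. Otherwise the symmetry $\psi_k\to-\psi_k$ supplies the reverse connection, and the inclination lemma \cite{KH} gives a transverse homoclinic orbit. This proves Theorem~\ref{th2}.

\subsection{Chaotic oscillations for $p\ne0$}\label{ss:p}

Here we apply Melnikov's method \cite{Melnikov}. For $\delta=0$, rotating $\Gamma(t)$ about ${\bf e}_3$ by $pt+\varphi$ gives a family of homoclinic solutions. With a suitable origin of $\varphi$, they have
\[
m=0,\qquad f_+=\frac{\lambda}{|c'|}e^{i(pt+\varphi)}\sech\lambda t,
\]
where $\lambda^2=|q|(2|c'|-|q|)$.

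If $qc'>0$, these solutions are homoclinic to the hyperbolic periodic orbit $\rho_0=m=0$. If $qc'<0$, they are homoclinic to the equilibrium $\rho_0=1$, a saddle-focus with exponents $\pm\lambda\pm ip$. Both invariant sets, and their energies, are independent of $\delta$.

The Hamiltonian vector fields of ${\cal H}$ and $m$ are independent at $\Gamma(0)$. Hence $m$ measures the separation of the perturbed stable and unstable manifolds within the energy surface. Equation~(\ref{eq:f}) gives exactly $\dot m=\delta\Im f_+^2$, and $m=0$ on both invariant sets. Since the manifolds depend smoothly on $\delta$,
\begin{align}
m^u-m^s&=\frac{\delta\lambda^2}{c'^2}\int_{-\infty}^{\infty}
\frac{\sin(2pt+2\varphi)}{\cosh^2\lambda t}\,dt+O(\delta^2)\nonumber\\
&=\frac{2\pi p\,\delta}{c'^2\sinh(\pi p/\lambda)}\sin2\varphi+O(\delta^2),\label{eq:mel}
\end{align}
where the remainder is bounded in $C^1$ as a function of $\varphi$.

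The leading term has simple zeros, so transverse homoclinic orbits exist for small $\delta\neq0$. This settles the case $qc'>0$. For $qc'<0$ we use Devaney's theorem \cite{Devaney}: in a Hamiltonian system with two degrees of freedom, a homoclinic orbit to a saddle-focus that is transverse in the energy surface implies horseshoes in that surface. This proves Theorem~\ref{th3}.

\section{CONCLUSION}\label{sec:con}

The single mode dipolar junction has exactly three cases with a rational second integral. They conserve the magnetization, the spin length, and the quantity $K$ of Eq.~(\ref{eq:K}), respectively. Neither the anisotropic MDDI nor the quadratic Zeeman effect produces chaos alone. Together they produce horseshoes near the spin mixing separatrix. At $p=0$ this follows from the exact amplitudes of Eq.~(\ref{eq:ab}), without assuming that either effect is weak. For $p\neq0$ the first-order splitting in Eq.~(\ref{eq:mel}) decreases exponentially with $|p|/\lambda$, which favors low fields with $q$ supplied by microwave dressing.

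Some questions remain open. We have not proved chaos for every nonintegrable parameter set, in particular for large $|q|$ or at the values excluded in Theorem~\ref{th2}(b). For $|p|\geq|A_3|$, Theorem~\ref{th1} excludes only rational integrals. Our proofs also do not show that the chaotic orbits occupy a positive phase space volume.

\end{document}
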